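# The exact stability range for rational curves on toric varieties, and homotopy stability for projective sources

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every smooth toric variety $X$ and every degree $D$, we determine the exact connectivity of the inclusion $\mathrm{Hol}^*_D(\mathbb P^1,X)\to\Omega^2_DX$. This proves a conjecture of Kozlowski and Yamaguchi in a stronger form. Our method works directly with homotopy groups and applies to smooth projective sources. For the source $\mathbb P^m$ it gives a range whose slope is independent of $m$, which is new even for the target $\mathbb P^n$.

## 1. Introduction

Let $X$ be a smooth complex toric variety, not necessarily compact, with ray generators $\mathbf n_1,\dots,\mathbf n_r\in\mathbb Z^n$ and invariant divisors $\Delta_1,\dots,\Delta_r$. A set $\sigma\subset\{1,\dots,r\}$ is *primitive* if its rays do not span a cone of the fan, but those of every proper subset do. Put
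$$r_i=\min\{|\sigma| : \sigma\text{ primitive},\ i\in\sigma\}\in\{2,3,\dots,\infty\},\qquad r_{\min}=\min_i r_i .$$

A map $f$ from $\mathbb P^m$, or from a compact Riemann surface, to $X$ has degree $D=(d_1,\dots,d_r)$, where $d_i=\deg f^*\mathcal O(\Delta_i)$. Throughout, $D$ is any tuple of integers $d_i\ge0$ with $\sum d_i\mathbf n_i=0$, and $d_{\min}=\min d_i$. An asterisk denotes based maps, the base point of $X$ being the identity of the torus.

A map is *$c$-connected* if its homotopy fibres are $(c-1)$-connected. It is then bijective on $\pi_j$ for $j<c$ and surjective on $\pi_c$. For $c<0$ the condition is vacuous.

### Previous results

* Segal [Se] proved that for degree $d$ maps from a curve of genus $g$ to $\mathbb P^n$, the inclusion of holomorphic into continuous maps is a homology equivalence up to dimension $(2n-1)(d-2g)$. For $g=0$ he proved the same for homotopy groups. Cohen, Cohen, Mann and Milgram [CCMM] found the stable homotopy type of $\mathrm{Hol}_d^*(\mathbb P^1,\mathbb P^n)$, which gives the exact range in that case.
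* Guest [G, Theorem 4.1] proved that $\mathrm{Hol}^*_D(\mathbb P^1,X)\to\Omega^2_DX$ is $d_{\min}$-connected for smooth projective toric $X$.
* Mostovoy and Munguia-Villanueva [MV], extending [Mo], treated maps $\mathbb P^m\to X$ with fixed restriction to a hyperplane, for compact $X$. They obtained homology isomorphisms below degree $(2r_{\min}-2m-1)d_{\min}-1$.
* Kozlowski and Yamaguchi [KY, Theorem 1.9] treated $m=1$ for simply connected, possibly noncompact $X$, with all $d_i>0$. They obtained isomorphisms through degree $(2r_{\min}-3)d_{\min}-2$, in homotopy if $r_{\min}\ge3$ and in homology if $r_{\min}=2$. They conjectured the homotopy statement for $r_{\min}=2$ [KY, Remark 1.10], and left $m>1$ open.
* O. Banerjee [BaO] proved stabilization of cohomology for maps from curves of any genus to complete simplicial toric varieties.
* Aumonier [A] treated maps from a smooth projective $m$-fold to $\mathbb P^n$, when the relevant line bundles are $k$-interpolating (defined below). He obtained homology isomorphisms below degree $(2n-2m+1)(k+1)-3$, with two more degrees for simply connected sources. This gives homotopy isomorphisms when the source is simply connected and $m<n$. He asked whether they also hold when $m=n$.

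### New results

Put
$$\gamma(D)=\min_{i}\,(2r_i-3)(d_i+1).$$

**Theorem A.** *For every smooth toric variety $X$ and every $D$, the inclusion $\mathrm{Hol}^*_D(\mathbb P^1,X)\to\Omega^2_DX$ is $(\gamma(D)-1)$-connected. If $\gamma(D)<\infty$, it is not surjective on $H_{\gamma(D)}(-;\mathbb F_2)$, and hence is not $\gamma(D)$-connected.*

This proves the conjecture of [KY], removes their hypotheses, and enlarges their range in every case. The gain over the earlier bounds can be arbitrarily large. For example, the blow-up of $\mathbb P^n$ at a point has degrees $D=(a,\dots,a,b,a+b)$. The results above give connectivity $\min(a,b)$, while the exact value is $\min\{(2n-3)(a+1)-1,\ b\}$.

**Theorem B.** *Let $X$ be a smooth toric variety and $1\le m<r_{\min}$. Then $\mathrm{Hol}_D(\mathbb P^m,X)\to\mathrm{Map}_D(\mathbb P^m,X)$ is $(\gamma(D)-4m+3)$-connected. The same holds for based maps.*

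For $X=\mathbb P^n$ the bound is $(2n-1)(d+1)-4m+3$. Thus the slope $2n-2m+1$ of [Mo, A] improves to $2n-1$.

For general sources, suppose that the $\mathbf n_i$ span $\mathbb R^n$. Cox's construction [CLS, §5.1] gives a principal bundle $U\to X$ whose group is a closed subgroup $G\subset(\mathbb C^*)^r$. Here
$$U=\{z\in\mathbb C^r : (z_j)_{j\in\sigma}\ne0\text{ for every primitive }\sigma\}.$$
Let $M$ be a smooth connected projective variety of dimension $m\geq1$. Let $P$ be a holomorphic principal $G$-bundle on $M$, with associated line bundles $L_1,\dots,L_r$. Write $\mathrm{Hol}_P\subset\mathrm{Map}_P$ for the spaces of holomorphic and continuous maps $f:M\to X$ with $f^*U$ topologically isomorphic to $P$.

A finite set $F\subset M$ is *$L$-independent* if $H^0(M,L)\to\bigoplus_{x\in F}L_x$ is onto. Following [A], $L$ is *$k$-interpolating* if every set of $k+1$ points is $L$-independent.

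**Theorem C.** *Let $m<r_{\min}$. Suppose that for each $i$ the bundles $L_i\otimes\xi$, for $\xi\in\mathrm{Pic}^0(M)$, are all $k_i$-interpolating, with $k_i\ge0$, and all have the same $h^0$. Then $\mathrm{Hol}_P\to\mathrm{Map}_P$, free or based, is $c$-connected for*
$$c=\min_i\,(2r_i-2m-1)(k_i+1)-1.$$

The condition on $h^0$ holds if $L_i\otimes K_M^{-1}$ is ample, by Kodaira vanishing and Riemann–Roch. So the case $X=\mathbb P^m$ answers Aumonier's question on homotopy groups.

**Corollary D.** *Let $C$ be a compact Riemann surface of genus $g$, let $X$ be a simply connected smooth toric variety, and suppose all $d_i\ge2g$. Then $\mathrm{Hol}_D(C,X)\to\mathrm{Map}_D(C,X)$, free or based, is $c$-connected for $c=\min_i(2r_i-3)(d_i-2g+1)-1$.*

In particular, Segal's theorem holds for homotopy groups in every genus, including for the target $\mathbb P^1$. We claim optimality only in Theorem A.

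### Method

We make the homogeneous coordinates of a family of continuous maps holomorphic one at a time. When the other coordinates are fixed and generic, the remaining one need only be nonzero on a finite set. Its holomorphic choices form a hyperplane arrangement complement, and its continuous choices have the homotopy type of a torus. These two spaces agree in a range of dimensions, and they agree completely outside a set of parameters of controlled codimension. The range and the codimension add.

Several ingredients have precedents. Degrees are raised one coordinate at a time in [GKY, G], and Stone–Weierstrass approximation is used in [Mo]. Our treatment of $\mathrm{Pic}^0$ follows the strategy of [A], credited there to Tosteson. Cayley–Bacharach sets are used in [BaI] to improve error terms for discriminant complements.

## 2. Topological lemmas

Let $I=[0,1]$. For $O\subset B\times Y$, write $O_b\subset Y$ for the fibre over $b$. A *section* is a continuous map $s$ with $s(b)\in O_b$. The first lemma is a form of Michael's selection theorem [Mi]; compare also [W, Lemma 2.2].

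**Lemma 1.** *Let $Y$ be a normed space and let $O\subset I^e\times Y$ be open, with $(e-1)$-connected fibres. Every section over $\partial I^e$ extends over $I^e$.*

*Proof.* The case $e=0$ is trivial. For $e=1$, subdivide $I$ into closed intervals on each of which there is a constant section. At each subdivision point $t$, including the ends, join the two values to be matched by a path in $O_t$. By compactness this path lies in $O_{t'}$ for all $t'$ near $t$. Traversing it over a short interval at $t$ joins the sections.

Let $e\ge2$. We first claim that if an open set $O'\subset I\times Y$ has $(e-1)$-connected fibres, then its space $\mathcal S$ of sections with prescribed end values is $(e-2)$-connected.

Let $0\le j\le e-1$. A map $\partial I^j\to\mathcal S$, together with the end values, defines a map $\partial(I^j\times I)\to Y$. Extend it to $\phi:I^j\times I\to Y$. Let $Y_j$ be the normed space of maps $I^j\to Y$ vanishing on the boundary. The set
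$$\{(t,\eta)\in I\times Y_j:\ \phi(z,t)+\eta(z)\in O'_t\text{ for all }z\in I^j\}$$
is open. Its fibre over $t$ is a space of maps $I^j\to O'_t$ with prescribed boundary values. This is nonempty and path connected, since $O'_t$ is $j$-connected. The case $e=1$, with end values $\eta=0$, gives the required extension $I^j\to\mathcal S$.

Now extend the given section over $\partial I^e$ to a map $s:I^{e-1}\times I\to Y$. The open set
$$\{(b,\eta)\in I^{e-1}\times Y_1:\ s(b,t)+\eta(t)\in O_{(b,t)}\text{ for all }t\}$$
has $(e-2)$-connected fibres by the claim. By induction on $e$, its zero section over $\partial I^{e-1}$ extends. ∎

**Lemma 2.** *Let $(B,B')$ be a finite simplicial pair, $V$ and $Y$ normed affine spaces, $\iota:B\times V\to Y$ continuous, and $O\subset B\times Y$ open. Suppose that $\iota_b:\iota_b^{-1}(O_b)\to O_b$ is $e$-connected whenever $b$ lies in an open $e$-simplex outside $B'$.*

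*Let $s$ be a section of $O$, and let $v:B'\to V$ be continuous with $s(b)=\iota_b(v(b))$ on $B'$. Then $v$ extends over $B$ so that $s$ is homotopic rel $B'$, through sections, to $b\mapsto\iota_b(v(b))$.*

*Proof.* Choose origins in $V$ and $Y$, and consider the open set
$$\{(b,v,\eta)\in B\times V\times Y_1:\ (1-t)s(b)+t\,\iota_b(v)+\eta(t)\in O_b\text{ for all }t\}.$$
Its fibre over $b$ is the homotopy fibre of $\iota_b$ over $s(b)$. It suffices to extend its section $(v,0)$ from $B'$ to $B$, which we do simplex by simplex. A section over the boundary of an $e$-simplex extends to a collar by openness. It then extends over the remaining smaller simplex by Lemma 1. ∎

We use two classical theorems.

* **Hattori [H].** The complement of $N>k\ge2$ affine hyperplanes in general position in $\mathbb C^k$ is homotopy equivalent to the $k$-skeleton of $(S^1)^N$.
* **Hamm–Lê [HL].** If $H\subset\mathbb P^a$ is a hypersurface and $\Lambda$ is a general $k$-plane, then $\Lambda\setminus H\to\mathbb P^a\setminus H$ is $k$-connected.

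**Lemma 3.** *Let $L$ be a holomorphic line bundle on $M$, let $S\subset M$ be finite, and let $1\le q\le\infty$. Suppose every subset of $S$ with at most $q$ points is $L$-independent. Let $V_S\subset Y_S$ be the spaces of holomorphic and continuous sections with no zero on $S$. Then $V_S\to Y_S$ is $(q-1)$-connected. This remains true if a nonzero value is prescribed at one point of $S$.*

*Proof.* Evaluation $Y_S\to(\mathbb C^*)^S$ is a homotopy equivalence, because it is the restriction of a split linear surjection to the preimage of $(\mathbb C^*)^S$. If $|S|\le q$, the same holds for $V_S$ and we are done.

Let $|S|>q$. The space $V_S$ is a complement of complex hyperplanes, so it is nonempty and connected. This settles $q=1$. If $q\ge2$, the hyperplanes are distinct, and their meridians map to a basis of $\pi_1((\mathbb C^*)^S)$. This settles $q=2$.

Let $q\ge3$. On a general $q$-dimensional subspace of $H^0(M,L)$, any $q$ of the evaluation forms remain independent. So a general $(q-1)$-plane section of $V_S/\mathbb C^*$ is the complement of $|S|-1$ affine hyperplanes in general position in $\mathbb C^{q-1}$. Since $V_S\cong\mathbb C^*\times(V_S/\mathbb C^*)$, the two quoted theorems give
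$$\pi_1V_S\cong\mathbb Z^{|S|},\qquad \pi_jV_S=0\quad(2\le j\le q-2).$$
The surjection on $\pi_1$ is therefore bijective, and $V_S\to(\mathbb C^*)^S$ is $(q-1)$-connected.

Finally, scaling identifies $V_S\to Y_S$ with the product of $\mathrm{id}_{\mathbb C^*}$ and the inclusion with one value prescribed. ∎

## 3. The comparison theorem for sections

Let $L_1,\dots,L_r$ be globally generated holomorphic line bundles on $M$. In the *free case*, let $V_i=H^0(M,L_i)$ and let $\mathcal C_i$ be the Banach space of continuous sections of $L_i$. In the *based case*, fix $x_0\in M$ and a nonzero vector in each $(L_i)_{x_0}$, and let $V_i\subset\mathcal C_i$ be the affine spaces of sections taking that value.

A tuple $(f_1,\dots,f_r)\in\prod\mathcal C_i$ is *admissible* if, for each primitive $\sigma$, the sections $f_j$ with $j\in\sigma$ have no common zero. The admissible tuples form an open set $\Gamma\subset\prod\mathcal C_i$. Put $\Gamma^{\rm hol}=\Gamma\cap\prod V_i$.

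An *$L$-circuit* is a minimal finite set that is not $L$-independent. Let $\mathrm{Conf}_N(M)$ be the variety of ordered $N$-tuples of distinct points.

**Theorem 4.** *Let $c\ge0$ be an integer. Suppose that the following hold for each $i$ with $r_i<\infty$.*

1. *Either $L_i$ is ample or $c<2r_i-2m-1$.*
2. *There are finitely many constructible sets $\mathcal F\subset\mathrm{Conf}_N(M)$, with $N\geq1$ depending on $\mathcal F$, whose members we call test configurations, such that:*
   * *(a) every test configuration is $L_j$-independent for all $j\ge i$;*
   * *(b) for every $L_i$-circuit $C$ and every $x\in C$, the set $C\setminus\{x\}$ contains a test configuration;*
   * *(c) $(2r_i-1)N-2\dim_{\mathbb C}\mathcal F>c$ for each $\mathcal F$.*

*Then $\Gamma^{\rm hol}\to\Gamma$ is $c$-connected, in both the free and the based case.*

*Proof.* Let $\Gamma_i\subset\Gamma$ consist of the tuples with $f_j$ holomorphic for all $j>i$. Thus $\Gamma_0=\Gamma^{\rm hol}$ and $\Gamma_r=\Gamma$. Fix $i$ and a map
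$$f:(I^\ell,\partial I^\ell)\to(\Gamma_i,\Gamma_{i-1}),\qquad 0\le\ell\le c.$$
It suffices to deform $f$, through maps of pairs, into $\Gamma_{i-1}$. If $r_i=\infty$, the coordinate $f_i$ is unconstrained and a linear homotopy does this. So assume $r_i<\infty$.

Write $f=(w,f_i)$, where $w=(f_j)_{j\ne i}$. By openness and compactness, a sufficiently small uniform perturbation of $w$ in $\prod_{j<i}\mathcal C_j\times\prod_{j>i}V_j$ does not change the homotopy class of $f$ as a map of pairs.

We use the standard facts on images, fibre dimensions and triangulations of semialgebraic sets [BCR, §2.8, Theorems 9.2.1 and 9.3.2]. In this proof, dimensions without a subscript are real.

**Step 1: reduction to finite dimensions.** Embed $M$ as a real algebraic subset of a Euclidean space. For $j<i$, consider the span of the sections $\phi v$, where $v\in H^0(M,L_j)$ and $\phi$ is a complex-valued polynomial of degree at most $h$ in the real coordinates. This span surjects onto the sum of the fibres at any $h+1$ points. By global generation and the Stone–Weierstrass theorem, the union of these spans over all $h$ is dense in the continuous sections.

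Let $W_j$ be the intersection of this span with $\mathcal C_j$. Density persists in the based case, since a small error at $x_0$ can be corrected by a small holomorphic section. For $j>i$ put $W_j=V_j$, and let $W=\prod_{j\neq i}W_j$.

Approximate $w$ by a Bernstein polynomial on $I^\ell$, and then approximate its finitely many coefficients. We may thus assume that $w:I^\ell\to W$ is a polynomial map. We take $h$ larger than $c$ and than the size of every test configuration.

We shall use the following fact.

$(*)$ *The set $\{u_j\in W_j: u_j|_F=0\}$ is empty or has codimension $2|F|$ in each of these cases: $F$ is a single point; $F$ lies in a test configuration; or $j<i$ and $|F|\le c+1$.*

In the free case this is surjectivity of evaluation, using (a) when $j>i$. In the based case, we intersect the kernel of evaluation with an affine hyperplane not containing $0$. Such an intersection is empty or transverse.

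For $u\in W$ and primitive $\sigma\ni i$, define semialgebraic sets
$$S_\sigma(u)=\{x\in M: u_j(x)=0\text{ for all }j\in\sigma\setminus\{i\}\},\qquad S(u)=\bigcup_{\sigma\ni i}S_\sigma(u).$$
For $t\in I^\ell$ and $s\in\mathcal C_i$, the tuple $(w(t),s)$ is admissible exactly when $s$ has no zero on $S(w(t))$. In the based case, $x_0\notin S(u)$.

**Step 2: the locus where $S(u)$ contains a test configuration.** Let $Q_{\mathcal F}\subset W$ be the set of $u$ such that $S(u)$ contains a member of $\mathcal F$. Fix $(x_1,\dots,x_N)\in\mathcal F$ and primitive sets $\sigma_1,\dots,\sigma_N$ containing $i$. By $(*)$, the conditions $x_a\in S_{\sigma_a}(u)$ define a set that is empty or has codimension
$$2\sum_a(|\sigma_a|-1)\ge2(r_i-1)N.$$
Letting the configuration vary and using (c), we obtain
$$\operatorname{codim}Q_{\mathcal F}\ \ge\ 2(r_i-1)N-2\dim_{\mathbb C}\mathcal F\ \ge\ c+1-N.\tag{1}$$

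**Step 3: the locus where $S(u)$ is infinite.** For each primitive $\sigma\ni i$ we construct a semialgebraic set $Q_\sigma\subset W$ with
$$\operatorname{codim}Q_\sigma>c.\tag{2}$$
It will contain every $u$ that extends to an admissible tuple and has $S_\sigma(u)$ infinite. Recall that an infinite semialgebraic set has dimension at least $1$.

Suppose first that $L_j$ is not ample for some $j\in\sigma$. Let $Q_\sigma$ be the set of all $u$ with $S_\sigma(u)$ infinite. By $(*)$, the set $\{(u,x):x\in S_\sigma(u)\}$ has dimension at most $\dim W+2m-2(|\sigma|-1)$. Its fibres over $Q_\sigma$ have dimension at least $1$. By hypothesis 1,
$$\operatorname{codim}Q_\sigma\ge2|\sigma|-2m-1\ge2r_j-2m-1>c.$$

Now suppose that $L_j$ is ample for all $j\in\sigma$. Let $p$ be the number of $j\in\sigma$ with $j<i$. Let $Z(u)\subset M$ be the common zero set of the holomorphic sections $u_j$ with $j\in\sigma$ and $j>i$. It is $M$ if there are no such $j$.

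If $u$ extends to an admissible tuple, then $\dim_{\mathbb C}Z(u)\le p$. Otherwise $Z(u)$ contains an irreducible projective variety $Z'$ of complex dimension $p+1$. The other $p+1$ coordinates indexed by $\sigma$ then form a nowhere zero continuous section of $\bigoplus_{j\in\sigma,\,j\le i}L_j$ over $Z'$. So the Euler class $\prod_{j\in\sigma,\,j\le i}c_1(L_j)$ vanishes on $[Z']$, contradicting ampleness.

Accordingly, let $Q_\sigma$ be the set of $u$ with $\dim_{\mathbb C}Z(u)\le p$ and $S_\sigma(u)$ infinite. Consider the tuples $(u,x_1,\dots,x_{c+1})$ in which $\dim_{\mathbb C}Z(u)\le p$ and the $x_a$ are distinct points of $S_\sigma(u)$. Once the coordinates $u_j$ with $j>i$ are chosen, the points of $Z(u)$ depend on at most $2p(c+1)$ parameters. By $(*)$, they impose $2p(c+1)$ conditions on the coordinates with $j<i$. So these tuples form a set of dimension at most $\dim W$. Its fibres over $Q_\sigma$ have dimension at least $c+1$, which proves (2).

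**Step 4: general position.** Let $Q\subset W$ be semialgebraic, and let $y$ range over the translation space of $W$. The set $\{(t,y):w(t)+y\in Q\}$ is semialgebraically homeomorphic to $I^\ell\times Q$. So for $y$ outside a set of lower dimension, its fibre over $y$ has dimension at most $\ell-\operatorname{codim}Q$.

Replace $w$ by $w+y$, with $y$ small and general for all the sets $Q_{\mathcal F}$ and $Q_\sigma$. By (2), $S_t:=S(w(t))$ is now finite for every $t$.

Let $\nu(t)$ be the least size of a test configuration contained in $S_t$, or $\infty$ if there is none. By (1), for finite $N$,
$$\dim\{t:\nu(t)=N\}\le \ell-(c+1-N)\le N-1.$$
Triangulate $I^\ell$ so that its boundary and the finitely many level sets of $\nu$ are unions of open simplices. Then $e\le\nu(t)-1$ whenever $t$ lies in an open $e$-simplex.

**Step 5: the deformation.** Let $\hat S_t=S_t$ in the free case and $\hat S_t=S_t\cup\{x_0\}$ in the based case. Every $L_i$-circuit $C\subset\hat S_t$ has a point $x$ with $C\setminus\{x\}\subset S_t$. By (b), $|C|\geq\nu(t)+1$. So every subset of $\hat S_t$ with at most $\nu(t)$ points is $L_i$-independent.

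Let
$$O=\{(t,s)\in I^\ell\times\mathcal C_i:(w(t),s)\text{ is admissible}\}.$$
This set is open, and $O_t\cap V_i\to O_t$ is $(\nu(t)-1)$-connected by Lemma 3. Apply Lemma 2 with $\iota_t$ the inclusion $V_i\subset\mathcal C_i$. It deforms $f_i$ rel $\partial I^\ell$, through sections of $O$, to a map into $V_i$. This deforms $f$ into $\Gamma_{i-1}$. ∎

## 4. Circuits in projective space

For Theorem B we need to know that small circuits are rare. Every set of at most $d+1$ points of $\mathbb P^m$ is $\mathcal O(d)$-independent, and every set of $d+2$ collinear points is dependent. We also use the following result.

**(EGH)** *For $e\geq1$, a set of at most $2e+1$ points of $\mathbb P^m$, no $e+2$ of which are collinear, is $\mathcal O(e)$-independent.*

For $m=2$ this is contained in [EGH, Proposition 1]. The case $m>2$ follows by a general projection to $\mathbb P^2$.

Let $\mathcal F_N(d)\subset\mathrm{Conf}_N(\mathbb P^m)$ consist of the configurations obtained by deleting one point from an $\mathcal O(d)$-circuit. It is constructible, and it is empty unless $d+1\le N\le\binom{m+d}{m}$. In this section all dimensions are complex.

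**Lemma 5.** *If $\mathcal F_N(d)$ is nonempty and has codimension $\kappa$ in $(\mathbb P^m)^N$, then*
$$N+2\kappa\ \ge\ d+1+2(m-1)(d-1).\tag{3}$$

*Proof.* If $m=1$ or $d\le1$, this follows from $N\ge d+1$. So let $m,d\ge2$.

A collinear circuit has $d+2$ points. Collinear $(d+1)$-tuples have codimension $(m-1)(d-1)$, which gives equality in (3).

A noncollinear circuit contains no $d+2$ collinear points, by minimality. By (EGH) it has at least $2d+2$ points, so $N\ge2d+1$.

Such a circuit contains $2d-1$ points of which no $d+1$ are collinear. To see this, choose any $2d$ of its points. At most one line contains $d+1$ of these, and none contains more. Delete one point, on that line if it exists.

Put $E=\mathbb C^{m+1}$. Evaluation of forms of degree $d$ at $v\in E$ is the element $v^d\in\mathrm{Sym}^dE$. The linear relation on a circuit has all coefficients nonzero, so we may absorb them into the vectors. Let $T$ be the locally closed set of $(v_0,\dots,v_N)\in E^{N+1}$ that represent a noncollinear circuit of $N+1$ points and satisfy $\sum v_a^d=0$. The noncollinear circuits contribute to $\mathcal F_N(d)$ the image of
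$$T\to(\mathbb P^m)^N,\qquad v\mapsto([v_1],\dots,[v_N]).$$
It suffices to prove (3) when $\kappa$ is the codimension of the image of an irreducible component $T'$ of $T$.

Fix any $v\in T'$, and let $R\subset\mathrm{Sym}^{d-1}E$ be the span of the $v_a^{d-1}$. As in Terracini's lemma, the differential of $\sum v_a^d$ has image $E\cdot R\subset\mathrm{Sym}^dE$. Hence
$$\dim T'\le(m+1)(N+1)-\dim(E\cdot R).$$
Simultaneous scaling shows that the fibres of $T'\to(\mathbb P^m)^N$ have positive dimension. Therefore
$$N+\kappa\ge\dim(E\cdot R)-m.\tag{4}$$

Choose general successive quotients $E=E_m\to E_{m-1}\to\dots\to E_0$ with $\dim E_j=j+1$. Let $R_j$ be the image of $R$ in $\mathrm{Sym}^{d-1}E_j$. If $\varepsilon$ spans the kernel of $E_j\to E_{j-1}$, then the surjection $E_jR_j\to E_{j-1}R_{j-1}$ kills $\varepsilon R_j\cong R_j$. By induction,
$$\dim(E\cdot R)\ge\sum_{j=0}^m\dim R_j.\tag{5}$$

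Now $\dim R_j$ is the number of conditions that the projected points in $\mathbb P^j$ impose on forms of degree $d-1$. Thus $\dim R_0=1$ and $\dim R_1=d$. For $j\ge2$, applying (EGH) with $e=d-1$ to the projections of the $2d-1$ points found above gives $\dim R_j\ge2d-1$. By (4) and (5),
$$N+\kappa\ \ge\ 1+d+(m-1)(2d-1)-m\ =\ d+2(m-1)(d-1).\tag{6}$$
If $\kappa\ge1$, this implies (3).

Suppose $\kappa=0$. Then we may choose $v$ with $[v_1],\dots,[v_N]$ general, so that
$$\dim R_m\ge\min\left\{N,\binom{m+d-1}{m}\right\}.$$
Unless $m=d=2$, this is at least $2d$. Then (6) improves by one, which gives (3). If $m=d=2$, then (3) says $N\ge5$, which holds because $N\ge2d+1$. ∎

## 5. From sections to maps

Assume that the rays span $\mathbb R^n$, and let $P$ and $L_i$ be as in the introduction, with each $L_i$ globally generated. Then $\Gamma$ is the space of continuous $G$-equivariant maps $P\to U$. In the based case we require a fixed point of $P$ over $x_0$ to map to $(1,\dots,1)$.

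**Proposition 6.** *Suppose that for each $i$ the bundles $L_i\otimes\xi$, for $\xi\in\mathrm{Pic}^0(M)$, are globally generated and have the same $h^0$. Suppose also that $\Gamma^{\rm hol}\to\Gamma$ is $c$-connected for every tuple of bundles $(L_i\otimes\xi_i)_i$ with $\xi_i\in\mathrm{Pic}^0(M)$. Then $\mathrm{Hol}_P\to\mathrm{Map}_P$ is $c$-connected. This holds in both the free and the based case.*

*Proof.* Let $\mathfrak g\subset\mathbb C^r$ be the Lie algebra of $G$. Fix a Kähler metric on $M$, and let $A$ be the vector space of harmonic $\mathfrak g$-valued $(0,1)$-forms. For $a=(a_i)\in A$, the operator $\bar\partial+a_i$ defines a twist of $L_i$ by an element of $\mathrm{Pic}^0(M)$. Put
$$\mathcal H=\{(a,s)\in A\times\Gamma:\ s\text{ is smooth and }(\bar\partial+a_i)s_i=0\text{ for all }i\}.$$
We study the commutative square
$$\begin{array}{ccc}\mathcal H&\longrightarrow&\Gamma\\ \downarrow&&\downarrow\\ \mathrm{Hol}_P&\longrightarrow&\mathrm{Map}_P.\end{array}$$

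*The top map is $c$-connected.* The kernels of $\bar\partial+a_i$ have constant dimension, so by elliptic theory they form a vector bundle over $A$. In the based case we take the affine subbundle with the prescribed value at $x_0$. These bundles are trivial because $A$ is contractible. So there is a continuous family of affine embeddings $\iota_a:V\to\prod\mathcal C_i$ whose images are the spaces of $(\bar\partial+a)$-holomorphic tuples.

Let $\ell\le c$, and suppose given $s:I^\ell\to\Gamma$ with a lift $(a,s)$ to $\mathcal H$ over $\partial I^\ell$. Extend $a$ over $I^\ell$. Apply Lemma 2 to $O=I^\ell\times\Gamma$ and the maps $\iota_{a(t)}$. It extends the lift after a homotopy of $s$ rel boundary.

*The right map is a principal bundle.* Its fibres are torsors under $\mathcal G=\mathrm{Map}(M,G)$, or under its based version in the based case. Choose a Riemannian metric on $X$ and a connection on $U\to X$. Given a lift $s_0\in\Gamma$ of $f_0$, parallel transport along short geodesics gives lifts $s_f$ depending continuously on $f$ near $f_0$. This uses only the compactness of $f_0(M)$.

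*The left map is a principal bundle.* Let $\mathcal G_h\subset\mathcal G$ be the group of smooth $g$ with $g^{-1}\bar\partial g\in A$. It acts on $\mathcal H$ by
$$g\cdot(a,s)=(a-g^{-1}\bar\partial g,\ gs).$$
Since $G$ acts freely on $U$, this action is simply transitive on each nonempty fibre.

Let $f_0\in\mathrm{Hol}_P$ and choose its lift $s_0$ to be smooth. On holomorphic maps, the compact-open and $C^\infty$ topologies agree. So for holomorphic $f$ near $f_0$, the lift $s_f$ is smooth and varies continuously in the $C^\infty$ topology.

Locally on $M$, the lift $s_f$ is a holomorphic lift multiplied by a smooth $G$-valued function. Hence $(\bar\partial+\beta_f)s_f=0$ for a unique $\mathfrak g$-valued $(0,1)$-form $\beta_f$, and $\bar\partial\beta_f=0$. The Hodge decomposition gives $\beta_f=a_f+\bar\partial u_f$ with $a_f\in A$ and $u_f(x_0)=0$, continuously in $f$. (In the free case $x_0$ is any fixed point.) Then $f\mapsto(a_f,e^{u_f}s_f)$ is a local section.

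*The inclusion $\mathcal G_h\to\mathcal G$ is a weak equivalence.* Each component of $\mathcal G$ contains a smooth $g$. Write $g^{-1}\bar\partial g=a+\bar\partial u$ with $a\in A$ and $u(x_0)=0$. Then $e^{-u}g$ lies in $\mathcal G_h$ and in the same component.

The identity component of $\mathcal G$ consists of the maps $e^u$, and it deformation retracts onto the constant maps in it. If $e^u\in\mathcal G_h$, then $\bar\partial u$ is harmonic and exact, so it vanishes and $u$ is constant. This proves the assertion.

The vertical maps are thus surjective Serre fibrations, and the top map is a weak equivalence on their fibres. So the square is homotopy cartesian, and the bottom map is $c$-connected. ∎

**Proof of Theorem C.** Number the rays so that $k_1\le\dots\le k_r$. We verify the hypotheses of Theorem 4 for any twists of the $L_i$ by $\mathrm{Pic}^0(M)$.

If $k_i\ge1$, the bundle defines an injective, hence finite, morphism to projective space, and so it is ample. If $k_i=0$, then $c<2r_i-2m-1$. This is hypothesis 1.

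For hypothesis 2, take the single family $\mathcal F=\mathrm{Conf}_{k_i+1}(M)$. Condition (a) follows from the ordering. Condition (b) holds because circuits have at least $k_i+2$ points. Condition (c) reads $(2r_i-2m-1)(k_i+1)>c$. Now apply Proposition 6. ∎

**Proof of Corollary D.** Since $X$ is simply connected, the rays generate the lattice [CLS, Theorem 12.1.10], and $G$ is a torus. Topological $G$-bundles on $C$ are classified by their degree in $\pi_1G=\{D\in\mathbb Z^r:\sum d_i\mathbf n_i=0\}$. Let $P$ be induced from a line bundle of degree one by the cocharacter $t\mapsto(t^{d_i})_i$.

By Riemann–Roch, every line bundle of degree $d\ge2g$ is $(d-2g)$-interpolating and has $h^0=d+1-g$. Apply Theorem C. ∎

**Proof of Theorem B.** Write $X=X'\times(\mathbb C^*)^b$, where the rays of $X'$ span. The inclusion $\mathrm{Hol}(\mathbb P^m,\mathbb C^*)\to\mathrm{Map}(\mathbb P^m,\mathbb C^*)$ is a homotopy equivalence, free or based. So we may assume $X=X'$.

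The group $G$ is the product of a torus and a finite group, and $\mathbb P^m$ is simply connected. Hence topological $G$-bundles on $\mathbb P^m$ are classified by their degree. Let $P$ be induced from $\mathcal O(1)$ by $t\mapsto(t^{d_i})_i$. Then $L_i=\mathcal O(d_i)$ and $\mathrm{Map}_P=\mathrm{Map}_D$.

Number the rays so that $d_1\le\dots\le d_r$, and put $c=\gamma(D)-4m+3$. If $d_i>0$, then $L_i$ is ample. If $d_i=0$, then $c\le2r_i-4m<2r_i-2m-1$. So hypothesis 1 of Theorem 4 holds.

For hypothesis 2, take the nonempty families $\mathcal F_N(d_i)$. Their members are $\mathcal O(d_i)$-independent, hence independent in all higher degrees. This gives (a), and (b) holds by definition. Using $r_i\ge m+1$, $N\ge d_i+1$ and Lemma 5, we get
$$\begin{aligned}(2r_i-1)N-2\dim_{\mathbb C}\mathcal F_N(d_i)&=2(r_i-m-1)N+(N+2\kappa)\\&\ge(2r_i-2m-1)(d_i+1)+2(m-1)(d_i-1)\\&=(2r_i-3)(d_i+1)-4(m-1)\ >\ c.\end{aligned}$$
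This is (c). Theorem 4 and Proposition 6 finish the proof. ∎

## 6. Proof of Theorem A

The connectivity statement is the based case of Theorem B with $m=1$. It remains to prove that the inclusion is not surjective on $H_\gamma$ when $\gamma=\gamma(D)$ is finite. All homology in this section has coefficients in $\mathbb F_2$.

As before, we may discard torus factors. The space $\Gamma$ consists of the maps $f:\mathbb C\to U$ with $f_j(z)/z^{d_j}\to1$ as $z\to\infty$, and $\Gamma^{\rm hol}$ consists of the admissible tuples of monic polynomials of degrees $d_j$. In §5 we now have $A=0$, the group $\mathcal G_h$ is trivial, and $\mathcal G$ is contractible. So it suffices to treat $\Gamma^{\rm hol}\to\Gamma$.

Choose $i$ attaining the minimum in $\gamma$, and a primitive set $\sigma\ni i$ with $|\sigma|=r_i$. Put $s=r_i$ and $d=d_i$, so that $\gamma=(2s-3)(d+1)$. For $j\in\sigma$ we have $r_j\le s$, so minimality gives $d_j\ge d$.

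Let $U_\sigma=\mathbb C^\sigma\setminus\{0\}$, and define $\Gamma_\sigma^{\rm hol}\subset\Gamma_\sigma$ using only the coordinates in $\sigma$. The projection $\pi:U\to U_\sigma$ gives a commutative square
$$\begin{array}{ccc}\Gamma^{\rm hol}&\longrightarrow&\Gamma\\ \downarrow&&\downarrow\\ \Gamma_\sigma^{\rm hol}&\longrightarrow&\Gamma_\sigma.\end{array}$$
We show that the right map is surjective on $H_\gamma$ and the bottom map is not. It follows that the top map is not.

**The right map.** Restricting sections to the disc $\{|z|\ge1\}\cup\{\infty\}$ is a fibration from $\Gamma$ to a contractible space. So $\Gamma$ is equivalent to the space of maps from the unit disc to $U$ with boundary loop $z\mapsto(z^{d_j})_j$.

The space $U$ is simply connected, being a complement of subspaces of complex codimension at least two. Gluing on a fixed null-homotopy of the boundary loop gives $\Gamma\simeq\Omega^2U$. Using the projection of this null-homotopy for $\Gamma_\sigma$ identifies the right map with
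$$\Omega^2\pi:\Omega^2U\to\Omega^2U_\sigma\simeq\Omega^2S^{2s-1}.$$
No proper subset of $\sigma$ contains a primitive set. Hence setting the coordinates outside $\sigma$ equal to $1$ defines a based section of $\pi$. So $\Omega^2\pi$ is surjective on homology.

**The bottom map.** For $j\in\sigma\setminus\{i\}$, divide with remainder: $f_j=h_jf_i+g_j$, with $h_j$ monic of degree $d_j-d$ and $\deg g_j<d$. The $f_j$ with $j\in\sigma$ have no common root exactly when $f_i$ and the $g_j$ have none. The latter tuples describe the holomorphic maps $\mathbb P^1\to\mathbb P^{s-1}$ of degree $d$ sending $\infty$ to $[1:0:\dots:0]$. So $\Gamma_\sigma^{\rm hol}$ is homeomorphic to the product of an affine space and $\mathrm{Hol}^*_d(\mathbb P^1,\mathbb P^{s-1})$.

Put $\mathcal D_k=\mathrm{Conf}_k(\mathbb C)_+\wedge_{\mathfrak S_k}(S^{2s-3})^{\wedge k}$. The theorems of Snaith [Sn] and of Cohen, Cohen, Mann and Milgram [CCMM] give stable equivalences
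$$\Omega^2S^{2s-1}\simeq_{\rm st}\bigvee_{k\ge1}\mathcal D_k,\qquad \mathrm{Hol}^*_d(\mathbb P^1,\mathbb P^{s-1})\simeq_{\rm st}\bigvee_{k=1}^{d}\mathcal D_k .$$
For $d=0$, both sides of the second equivalence are points.

The space $\mathcal D_{d+1}$ is the Thom space of a vector bundle of rank $(2s-3)(d+1)=\gamma$ over a connected base. Hence $\tilde H_\gamma(\mathcal D_{d+1})=\mathbb F_2$. All the homology groups involved are finite dimensional, so
$$\dim H_\gamma(\Gamma_\sigma^{\rm hol})<\dim H_\gamma(\Gamma_\sigma).$$
The bottom map is therefore not surjective on $H_\gamma$. ∎
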